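\documentclass[aps,preprint,12pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}

\begin{document}

\title{Thresholds and Rates for the Restoration of Isotropy in Spin Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously when the three directional correlation lengths of a
spin model on the Sierpi\'nski gasket become equal at low temperature. For
the random-cluster model with any $q>0$, which includes percolation and all
ferromagnetic Potts models, we obtain the residual anisotropy up to constant
factors, uniformly in the couplings $J_1\ge J_2\ge J_3$. Isotropy is
restored exactly when $J_1<2J_2+J_3$. This proves a threshold predicted by
Yajima for the Ising ferromagnet, corrects the prediction at the threshold
itself, and shows that the threshold and the rates are independent of $q$.
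We also classify Ising models with couplings of arbitrary signs. The plane
rotator has no threshold: for all positive couplings its anisotropy is
$O(T^\zeta)$ for every $\zeta<\ln(5/4)/\ln(5/3)$.
\end{abstract}

\maketitle

\section{Introduction}

A medium with direction-dependent couplings can look isotropic at large
scales if it is built on a fractal. Barlow et al.\ \cite{barlow} showed this
for resistor networks on the Sierpi\'nski gasket, and Cao, Chen and Qiu
\cite{cao} have recently proved homogenisation for anisotropic diffusion on
the carpet. These are linear problems. For interacting spins the strength of
the couplings flows together with their ratios, and the system may become
disordered before it has become isotropic.

Isotropic spin models on the gasket have been studied since the work of
Gefen et al.\ \cite{gefen}. See \cite{shinoda} for percolation,
\cite{desimoi} for Potts models and \cite{vallat} for the harmonic
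approximation to the rotator. For the Ising model with two distinct
couplings, Brody and Ritz \cite{brody} reported exponential restoration of
isotropy under decimation, for either sign of the couplings, and conjectured
that it is universal. Bhattacharyya and Chakrabarti \cite{bhatt} reached the
opposite conclusion.

The closest work to ours is that of Yajima \cite{yajima}. He pointed out
that the rescaling of couplings in \cite{brody} is not exact, and compared
instead the three correlation lengths $\xi_i$ as $T\to0$. For the Ising
ferromagnet with $J_1\ge J_2\ge J_3>0$ he found that $\xi_2/\xi_3\to1$, and
that $\xi_1/\xi_2$ tends to $1$ if $J_1<2J_2+J_3$ and to infinity otherwise.
He also found the leading behaviour of the lengths in the latter region. His
derivation uses approximate flows supported by numerics, and gives no rate
of restoration. He left open why incomplete restoration had been seen in the
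Ising model alone.

In this Letter we analyse the exact flow, with control of all errors. Put
$K_i=J_i/T$ and $\La=e^{K_1-2K_2-K_3}$. For the random-cluster model with
any $q>0$, and all $K_1\ge K_2\ge K_3\ge0$ with $K_2\ge\kappa>0$, we prove
\begin{align}
\frac{\xi_1}{\xi_2}-1&\asymp\La(1+\La)\tanh(K_1-K_2),\label{main1}\\
\frac{\xi_2}{\xi_3}-1&\asymp
\frac{e^{-2(K_1+K_3)}}{\La(1+\La)}\tanh(K_2-K_3).\label{main2}
\end{align}
Here $A\asymp B$ means $cB\le A\le CB$, with positive constants depending
only on $q$ and $\kappa$. For the Ising model with couplings of any signs,
$|J_1|\ge|J_2|\ge|J_3|>0$, we prove that all ratios $\xi_i/\xi_j$ tend to
$1$ as $T\to0$ if and only if
\begin{equation}
|J_1|<2|J_2|+{\rm sgn}(J_1J_2J_3)\,|J_3|
\qquad\text{or}\qquad |J_1|=|J_2|=|J_3|.\label{main3}
\end{equation}
Finally, for the plane rotator with any $J_1,J_2,J_3>0$, we prove that as
$T\to0$
\begin{equation}
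\frac{\xi_i}{\xi_j}=1+O(T^\zeta)\quad\text{for every}\quad
0<\zeta<\vartheta=\frac{\ln(5/4)}{\ln(5/3)}\approx0.437.\label{main4}
\end{equation}

\section{Results from decimation}

Let $G_0$ be a triangle with corners $1,2,3$. The graph $G_{n+1}$ consists
of three translates of $G_n$, each pair sharing one vertex. A translate of
$G_n$ arising in this construction is called a cell of level $n$.
Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$. Bonds parallel to the
side $jk$ have coupling $K_i$, and $z_i=e^{-2K_i}$. Boundary conditions are
free.

In the random-cluster model \cite{fk} such a bond has weight $1-z_i$ if open
and $z_i$ if closed, and each cluster has weight $q$. The clusters partition
the corners of $G_n$. Let $t$ be the probability that all three are joined,
$b_i$ that only $j$ and $k$ are joined, and $s$ that no two are joined. Set
\[
x_i=t+b_i,\qquad \ep_i=1-x_i=b_j+b_k+s,\qquad p=x_1x_2x_3 .
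\]
For integer $q\ge2$, $x_i$ is the normalised Potts correlation of corners
$j$ and $k$. For $q=2$ it is $\langle\sigma_j\sigma_k\rangle$ in the Ising
model with weight $\exp\sum K\sigma\sigma'$. As in \cite{yajima}, we define
\begin{equation}
\xi_i^{-1}=m_i=-\lim_{n\to\infty}2^{-n}\ln x_i^{(n)}.\label{xi}
\end{equation}
We usually omit the level $n$, and mark level $n+1$ by a prime.

Gluing three cells lowers the number of clusters by three, unless each cell
joins its two shared vertices. In that case a circuit surrounds the central
hole and the number is lowered by two. The measure on $G_{n+1}$ is therefore
the product measure with the circuit event, of probability $p$, reweighted
by $q$.

In the product measure, corners $j$ and $k$ are joined directly with
probability $x_i^2$, round the hole with probability $p$, and in both ways
with probability $x_it^2$. The last event is also the event that they are
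joined and there is a circuit. All three corners are joined when some cell
is fully connected and each of the other two joins its outer corner to that
cell. These three events have probabilities $tx_jx_k$. Any two of them
intersect when all cells are fully connected, which has probability $t^3$
and is the only case with a circuit. Hence, with $D=1+(q-1)p$ and
$\tau=(q-2)t^2$,
\begin{equation}
Dx_i'=x_i(x_i+x_jx_k+\tau),\qquad
Dt'=t\,[x_1x_2+x_2x_3+x_3x_1+(q-3)t^2].\label{rec}
\end{equation}
It follows that
\begin{align}
D(x_i'-x_j')&=(x_i-x_j)(x_i+x_j+\tau),\label{diff}\\
D\ep_i'&=\ep_i(1+x_i)+(q-2)x_i(x_jx_k-t^2).\label{eps}
\end{align}

Now $D$ lies between $1$ and $q$, and
\begin{equation}
0\le x_jx_k-t^2=x_jb_k+tb_j\le x_j\ep_i .\label{cov}
\end{equation}
In particular $x_i+x_jx_k+\tau\ge x_i+(q-1)t^2\ge\min(1,q)x_i$.
Equations (\ref{rec})--(\ref{cov}) thus give, for $x_i\ge x_j$,
\begin{equation}
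x_i'\ge cx_i^2,\qquad \ep_i'\asymp\ep_i,\qquad
cx_i(x_i-x_j)\le x_i'-x_j'\le C(x_i-x_j),\label{crude}
\end{equation}
the first two for every $i$. So the order of the $x_i$ is preserved. The
sequence $2^{-n}\ln(cx_i^{(n)})$ is nondecreasing, and the limit (\ref{xi})
exists.

\section{Ferromagnetic case}

For later use we allow any probability vector $(t,b_1,b_2,b_3,s)$ at level
$0$ such that $1>x_1\ge x_2\ge x_3\ge a>0$. Constants depend only on $q$ and
$a$. Write $\ep=\ep_3$ for the largest of the $\ep_i$, and note that
$\ep\le\ep_1+\ep_2$. The useful variables are
\begin{equation}
v_i=\sqrt{\ep_j\ep_k/\ep_i},\qquad\text{for which}\qquad
\ep_i=v_jv_k,\quad x_i-x_j=v_k(v_i-v_j).\label{v}
\end{equation}
They satisfy $v_1\ge v_2\ge v_3$ and $v_2\le1$. We shall see that their
differences are almost conserved while the system is ordered. Put
\[
V=1+v_1^{(0)},\qquad A_{ij}=v_i^{(0)}-v_j^{(0)},
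\]
and fix a sufficiently small $\de>0$, depending only on $q$.

\emph{The ordered regime.} The ratio $\ep_1/\ep$ may be arbitrarily small,
so we need errors that are small relative to $\ep_1$. They are controlled by
\begin{equation}
g=t^2-p=t^2s-t(b_1b_2+b_2b_3+b_3b_1)-b_1b_2b_3 .\label{g}
\end{equation}
At every level $|g|\le s+C\ep_1\ep\le C\ep_1$. Write $x_i'=x_i(1-\al_i)$ and
$t'=t(1-\al_0)$. Substituting $t^2=p+g$ in (\ref{rec}) gives the identities
\begin{gather*}
D\al_i=\ep_i(1-x_jx_k)-(q-2)g,\qquad D(\al_0-\al_i)=x_i\ep_j\ep_k+g,\\
D(\al_1+\al_2+\al_3-2\al_0)=\ep_1\ep_2\ep_3-qg,
\end{gather*}
and therefore
\[
g'=g\Big[(1-\al_0)^2-\frac{qp}{D}\Big]
+p\Big[\frac{\ep_1\ep_2\ep_3}{D}+\al_0^2-\al_2\al_3
-\al_1(\al_2+\al_3-\al_2\al_3)\Big].
\]
All four $\al$'s are $O(\ep)$, and so is the first bracket. Moreover
$\al_1$, $\al_0-\al_2$ and $\al_0-\al_3$ are $O(|g|+\ep_1\ep)$. Hence
$|g'|\le C\ep(|g|+\ep_1\ep)$. Applying this twice, and using (\ref{crude}),
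we get $g=O(\ep_1\ep^2)$ at every level $n\ge2$.

We also have $\ep_i'=\ep_i+x_i\al_i$ and
$x_i+x_j+\tau-D=x_ix_j\ep_k-\ep_i\ep_j+(q-2)g$. So for $n\ge2$,
\begin{equation}
\ep_i'=\ep_i\Big[1+\frac{\ep_j+\ep_k}{q}+O(\ep^2)\Big],\qquad
x_i'-x_j'=(x_i-x_j)\Big[1+\frac{\ep_k}{q}+O(\ep^2)\Big].\label{cold}
\end{equation}
Let $N$ be the first level $n\ge2$ with $\ep>\de$. For $2\le n<N$,
(\ref{v}) and (\ref{cold}) yield
\begin{equation}
v_i'=\Big(v_i+\frac{v_1v_2v_3}{q}\Big)[1+O(\ep^2)],\qquad
v_i'-v_j'=(v_i-v_j)[1+O(\ep^2)].\label{inv}
\end{equation}
In the second formula the first-order terms of $x_i-x_j$ and $v_k$ have
cancelled. In the same range $\ep'\ge\ep+\ep^2/2q$. Thus $N$ is finite and
$\sum_{2\le n<N}\ep^2\le2q$, so the errors in the second formula accumulate
to a bounded factor, however large $N$ is. Using (\ref{crude}) for the first
two steps and the last, we conclude that at level $N$
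\begin{equation}
v_i-v_j\asymp A_{ij}\quad(i<j),\qquad x_3\ge c,\qquad\ep>\de .\label{atN}
\end{equation}

\emph{The crossover.} At level $N$, corner $1$ is separated from the other
two with probability $b_1+s\ge\ep/2>\de/2$. Consider the level-$N$ cells of
$G_{N+l}$. By repeated gluing, their corner partitions have the product law
reweighted by $q^\chi$. Here $\chi$ is the number of classes that the
partitions generate together, minus their total number of blocks. Changing
one partition changes $\chi$ by a bounded amount. So, whatever the other
cells do, a given cell isolates its corner $1$ with conditional probability
at least $c\de$.

For $0\le r<l$, the cell of level $N+r$ at corner $1$ meets the rest of
$G_{N+l}$ at two vertices. Each of these is corner $1$ of a level-$N$ cell
lying outside it. The $2l$ cells obtained in this way are distinct. If both
cells of any one pair isolate their corner $1$, then corner $1$ of $G_{N+l}$
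is cut off from corners $2$ and $3$. Hence
\[
x_2^{(N+l)}\le(1-c\de^2)^l .
\]
We fix $l$, depending only on $q$, so that $x_2\le\de$ at level $M=N+l$. By
(\ref{crude}), the first two estimates in (\ref{atN}) still hold at level
$M$. There $v_1\asymp\ep_1^{-1/2}$ and $v_3\asymp\ep_1^{1/2}$. Since
$v_2\le1$, we also have $v_1\asymp1+(v_1-v_2)\asymp V$. By (\ref{v}), at
level $M$,
\begin{equation}
\ep_1\asymp V^{-2},\qquad x_1-x_2\asymp A_{12}/V,\qquad
x_2-x_3\asymp A_{23}V .\label{atM}
\end{equation}

\emph{The disordered regime.} Let $n\ge M$, and put $\la_i=-\ln x_i$ and
$\mu_i=2^Mm_i$. From (\ref{rec}), $x_2'\le Cx_2^2$, so
$\la_2\ge2^{n-M}\ln(1/C\de)$. Consequently $\sum x_2$ and $\sum1/\la_2$ are
small when $\de$ is small. Together with (\ref{crude}) this also gives
$\mu_2\asymp\mu_3\asymp1$. Next,
\[
\frac{x_1'}{x_1^2}-1
=\frac{(q-1)x_2x_3(1-x_1^2)-(q-2)(x_2x_3-t^2)}{Dx_1}=O(x_2\ep_1),
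\]
because $x_2x_3-t^2\le x_2\min(x_1,\ep_1)\le2x_1x_2\ep_1$. As
$\ep_1\le\la_1$, we obtain $\la_1'=2\la_1[1+O(x_2)]$, and so
\begin{equation}
\la_1\asymp2^{n-M}V^{-2},\qquad\mu_1\asymp V^{-2}.\label{mu1}
\end{equation}

It remains to follow the gaps $d=\la_j-\la_i$ for $i<j$. Put
$f_i=Dx_i'/x_i^2=1+(x_jx_k+\tau)/x_i$, which is at least $c$. Then
\begin{equation}
d'=d+\ln\Big[1+\frac{(x_i-x_j)\ep_k}{x_j+x_ix_k+\tau}\Big]
=2d-\ln\frac{f_j}{f_i}.\label{d}
\end{equation}
Here $f_j-f_i=(x_i-x_j)[x_k(x_i+x_j)+\tau]/x_ix_j$, and the bracket in this
expression lies between $0$ and $Cx_ix_k$. Therefore
\begin{equation}
d\le d'\le2d,\qquad 2d-d'\le Cx_k(x_i-x_j)/x_j .\label{dd}
\end{equation}

Take first $(i,j)=(1,2)$. The logarithmic mean $(x_1-x_2)/\ln(x_1/x_2)$
increases with $x_1$, so $x_1-x_2\le d/\la_2$. By (\ref{dd}),
$d'=2d[1+O(1/\la_2)]$. The errors are summable, and
\begin{equation}
\mu_2-\mu_1\asymp d^{(M)}\asymp A_{12}/V .\label{gap1}
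\end{equation}

For $(i,j)=(2,3)$ the gap starts to double only later. Let $M_1$ be the
first level $n\ge M$ with $x_1\le1/2$. By (\ref{mu1}),
$2^{M_1-M}\asymp V^2$. For $M\le n<M_1$ the denominator in (\ref{d}) is at
least $x_2/2$, so $d\le d'\le(1+2\ep_1)d$. The sum of $\ep_1$ over this
range is bounded by (\ref{mu1}), and so $d^{(M_1)}\asymp d^{(M)}\le C$.

For $n\ge M_1$ put $u=x_3/x_1x_2$, which starts above a positive constant.
We have $f_3=1+1/u+O(x_2)$, $D=1+O(x_2)$ and $f_1,f_2\le1+Cx_1$. Hence
\[
u'=u^2\frac{Df_3}{f_1f_2}\ge u(1+u)e^{-Cx_1}.
\]
By (\ref{mu1}), $\sum_{n\ge M_1}x_1\le C$. This gives first $u\ge c$ at all
these levels, and then $u\ge c(1+c)^{n-M_1}$. Now (\ref{dd}) implies
$\max(1,2-C/u)\,d\le d'\le2d$, and $\sum1/u\le C$. Thus
\begin{equation}
\mu_3-\mu_2\asymp2^{M-M_1}d^{(M)}\asymp A_{23}/V .\label{gap2}
\end{equation}
Dividing (\ref{gap1}) by $\mu_1$ and (\ref{gap2}) by $\mu_2$, we have proved
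\begin{equation}
\frac{\xi_1}{\xi_2}-1\asymp A_{12}V,\qquad
\frac{\xi_2}{\xi_3}-1\asymp\frac{A_{23}}{V}.\label{general}
\end{equation}

\emph{Dependence on the couplings.} On a single triangle, with a
normalisation $Z$ between $1$ and $q^2$, we have $t\ge(1-z_1)(1-z_2)/Z$ and
\begin{equation}
\ep_i=\frac{qz_i[z_j+z_k+(q-2)z_jz_k]}{Z},\qquad
x_i-x_j=\frac{qz_k(z_j-z_i)}{Z}.\label{init}
\end{equation}
So $a$ can be chosen in terms of $q$ and $\kappa$. Since $z_1\le z_2\le z_3$,
we have $\ep_1\asymp z_1z_3$ and $\ep_2\asymp\ep_3\asymp z_2z_3$. Hence
$v_1\asymp\La$ and $v_3\asymp\sqrt{z_1z_3}$, and (\ref{v}) gives
\[
V\asymp1+\La,\qquad A_{12}\asymp\La\Big(1-\frac{z_1}{z_2}\Big),\qquad
A_{23}\asymp\frac{z_1z_3}{\La}\Big(1-\frac{z_2}{z_3}\Big).
\]
Substitution in (\ref{general}) proves (\ref{main1}) and (\ref{main2}).

Now fix the $J_i$, with $J_2>0$, and let $T\to0$. The right side of
(\ref{main2}) is at most $e^{-(K_1+K_3)}$, so $\xi_2/\xi_3\to1$. For
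$J_1>J_2$ there are three cases:
\[
\frac{\xi_1}{\xi_2}-1\asymp
\begin{cases}
e^{-(2J_2+J_3-J_1)/T}, & J_1<2J_2+J_3,\\
1, & J_1=2J_2+J_3,\\
e^{2(J_1-2J_2-J_3)/T}, & J_1>2J_2+J_3.
\end{cases}
\]
For $q=2$ the last line agrees with \cite{yajima}. That paper places the
threshold itself in the divergent region. In fact the ratio there stays
bounded, and bounded away from $1$.

The size of the lengths also follows from (\ref{inv}). Define
\[
\Phi=q\int_0^\infty\frac{dy}{(v_1+y)(v_2+y)(v_3+y)}
\le\frac{q}{v_1v_3}\le\frac{2q}{\ep}.
\]
Adding $v_1v_2v_3/q$ to each $v_i$ lowers $\Phi$ by $1+O(\ep)$. Relative
errors $O(\ep^2)$ change it by $O(\ep)$. Since $\ep'\ge\ep(1+\ep/2q)$, the
sum of $\ep$ over $2\le n<N$ is $O(|\ln\ep^{(2)}|)=O(1/T)$. Therefore
$\log_2\xi_i=N+O(1/T)=\Phi^{(2)}+O(1/T)$. At level $0$ we have
$s/\ep_1\asymp z_2\to0$, so $g=o(\ep_1)$ at levels $0$ and $1$. Thus
$\ep_i^{(2)}\sim\ep_i^{(0)}\sim qz_i(z_j+z_k)$. Evaluating the integral, we
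find for every $q$ and $i$
\begin{equation}
\log_2\xi_i\sim\gamma\,e^{2(J_2+J_3)/T},\qquad
\gamma=\begin{cases}
1, & J_1>J_2,\\
2\ln2-1, & J_1=J_2>J_3,\\
1/4, & J_1=J_2=J_3.
\end{cases}\label{size}
\end{equation}
For $q=2$, the last value is the known isotropic one \cite{gefen}, and the
first was predicted in \cite{yajima} for $J_1\ge2J_2+J_3$.

\section{Antiferromagnetic case}

We now take the Ising model with nonzero couplings of arbitrary signs.
(An antiferromagnet whose couplings depend on position rather than direction
is studied in \cite{wang}.) For $q=2$ the variable $t$ drops out, and
(\ref{rec}) and (\ref{init}) become
\begin{equation}
x_i'=\frac{x_i^2+p}{1+p},\qquad
x_i^{(0)}=1-\frac{2z_i(z_j+z_k)}{Z},\qquad
Z=1+z_1z_2+z_2z_3+z_3z_1 .\label{ising}
\end{equation}
Spin correlations are analytic in the couplings, so these formulae hold for
all real $K_i$.

Reversing the signs of two couplings amounts to flipping one spin of $G_0$.
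It reverses two of the $x_i^{(0)}$ and leaves all later levels unchanged. If
$J_1J_2J_3>0$ we are therefore in the ferromagnetic case. Otherwise the
elementary triangles are frustrated, and we may assume
$J_1\ge J_2\ge-J_3>0$.

Suppose first that $J_2+J_3>0$, and take $T$ so small that $K_2+K_3\ge1$.
Then $1\le Z\le1+3e^{-2}$, and
\[
b_i=2z_jz_k/Z,\qquad s=0,\qquad t=(2-Z)/Z>2/5
\]
is a probability vector with $t+b_i=x_i^{(0)}$. So (\ref{general}) applies.
For $q=2$ the evaluation of $V$ and $A_{ij}$ needs only
$z_1\le z_2\le z_3$ and $Z\asymp1$. Hence (\ref{main1}), (\ref{main2}) and
(\ref{size}) hold as written, with $K_3$ negative. Isotropy is restored
exactly when $J_1<2J_2-|J_3|$.

Suppose next that $J_2+J_3=0$. Then $z_2z_3=1$, and at level $0$
\[
x_2=-x_3=z_1(z_3-z_2)/Z>0,\qquad x_1\ge x_2 .
\]
After one step, $x_1'\ge x_2'=x_3'=x_2^2(1-x_1)/(1+p)>0$. If $J_1=J_2$, all
three correlations coincide from then on, and so do the lengths. If
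$J_1>J_2$, then $x_1^{(1)}\to1$ and $x_2^{(1)}\to0$ as $T\to0$. For $n\ge1$,
(\ref{ising}) gives $x_1'\ge x_1^2$ and $x_2^2\le x_2'\le2x_2^2$. Thus
$\xi_1\to\infty$ while $\xi_2=\xi_3\to0$. This completes the proof of
(\ref{main3}).

The model of \cite{brody} has one coupling $K$ and two couplings $r_0K$,
with $r_0>0$. By (\ref{main3}), the ferromagnet becomes isotropic exactly
when $r_0>1/3$, and the antiferromagnet exactly when $r_0\ge1$.

\section{Plane rotator case}

Each vertex now carries an angle, and a bond $e=uv$ has weight
$\exp[K_e\cos(\theta_u-\theta_v)]$. We define $\xi_i$ by (\ref{xi}), with
$x_i=\langle\cos(\theta_j-\theta_k)\rangle$. By Ginibre's inequality
\cite{ginibre}, such correlations increase with the couplings. Deleting the
cell at corner $i$ therefore gives $x_i'\ge x_i^2$, so the limit exists. In
this section the $J_i>0$ are fixed, constants may depend on them, and $T$ is
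small. Auxiliary symbols are defined afresh, and levels are written as
subscripts where convenient.

\emph{The recursion.} For integer vectors $\nu$ with
$\nu_1+\nu_2+\nu_3=0$, let
\[
F(\nu)=\langle\cos(\nu_1\theta_1+\nu_2\theta_2+\nu_3\theta_3)\rangle .
\]
The bond weights have positive Fourier coefficients $I_\ell(K_e)$, so
$0\le F\le1$. Integrating out the shared vertices gives $F'=B(F,F,F)/D$,
where $D\ge1$ is fixed by $F'(0)=1$ and
\[
B(f_1,f_2,f_3)(\nu)=\sum_\ell f_1(\nu_1,-\ell_3,\ell_2)\,
f_2(\ell_3,\nu_2,-\ell_1)\,f_3(-\ell_2,\ell_1,\nu_3).
\]
The sum is over integer vectors $\ell$ for which each triple of arguments
sums to zero. It has one free parameter, the current round the hole. Let $h$
equal $F$ away from the origin, with $h(0)=0$. For $\nu\ne0$,
\begin{equation}
Dh'(\nu)=h(\nu)^2\,{\bf 1}[\nu_1\nu_2\nu_3=0]+B(h,h,h)(\nu).\label{hrec}
\end{equation}
We follow three quantities, the last involving all permutations $\pi$ of the
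corners:
\[
X=\max_ix_i,\qquad y=\|h\|_2,\qquad
\Delta=\max_\pi\|F-F\circ\pi\|_\infty .
\]

First, $h(\nu)\le X$ whenever $\nu_1\nu_2\nu_3=0$. To see this, use the
reflection embedding \cite{wolff}: write $\theta_u=\sigma_u\psi_u$ with
$\psi_u\in[0,\pi]$. Given the $\psi_u$, the signs form an Ising ferromagnet,
whose pair correlations are nonnegative. So the even density $\varrho$ of
$\theta_j-\theta_k$ satisfies
$\varrho(\psi_j-\psi_k)\ge\varrho(\psi_j+\psi_k)$, and is nonincreasing on
$[0,\pi]$. It is thus a mixture of uniform densities on intervals
$[-\phi,\phi]$ with $\phi\le\pi$. The claim follows from
$|\sin\ell\phi|\le|\ell|\sin\phi$.

The Cauchy--Schwarz inequality gives
$\|B\|_2\le\|f_1\|_2\|f_2\|_2\|f_3\|_2$. It also bounds $\|B\|_\infty$ by
the supremum norm of any one factor times the $2$-norms of the other two.
The recursion commutes with permutations of the corners, which leave $D$
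unchanged. Hence (\ref{hrec}) implies
\begin{equation}
X^2\le X'\le X^2+y^3,\qquad y'\le Xy+y^3,\qquad
\Delta'\le(2X+3y^2)\Delta .\label{three}
\end{equation}

\emph{The resistor network.} Give each bond the resistance $1/K_e$. The
least energy of a real current with sources $\nu$ at the corners is
$Q_n(\nu)=\sum R_i\nu_i^2$, where the $R_i$ are the arms of the equivalent
star. The convergence of this network to isotropy is known \cite{barlow},
and we need its rate. Put $S=\sum R_i$. A star-triangle transformation gives
$R_i'=R_i+(R_i+R_j)(R_i+R_k)/2S$. In terms of $a_i=R_i/S$ and
$E=a_1a_2+a_2a_3+a_3a_1>0$,
\[
S'=\frac{3+E}{2}\,S,\qquad a_i'-a_j'=\frac{3-a_k}{3+E}\,(a_i-a_j).
\]
Since $E=\frac13-\frac16\sum_{i<j}(a_i-a_j)^2$, the value of $E$ never
decreases, and the differences decay geometrically. The two multipliers then
converge geometrically to $5/3$ and $4/5$. Therefore
\begin{equation}
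S_n\asymp T(5/3)^n,\qquad
Q_n(\nu)=\tfrac13S_n|\nu|^2\,[1+O((4/5)^n)],\label{Q}
\end{equation}
and $Q_n(\nu)\ge cS_n|\nu|^2$. Let $M$ be the first level with
$S_n\ge|\ln T|^{-2}$. Let $N$ be the first with $S_n\ge L$, where $L$ is a
large constant chosen below. Then $N=O(|\ln T|)$ and $N-M=O(\ln|\ln T|)$.

\emph{Comparison with the network.} We use the fact that the rotator weight
is a mixture of periodised Gaussians \cite{hw}; see \cite{ahps} for
applications of such mixtures to spin models. Up to a constant, the bond
weight is the density for a planar Brownian motion $W$ to pass from
$\sqrt{K_e}\,e^{{\rm i}\theta_u}$ to $\sqrt{K_e}\,e^{{\rm i}\theta_v}$ in
unit time. Attach the corresponding Brownian bridge to each bond. Given the
radial part of a planar Brownian motion, its angular increment is Gaussian
with variance $r_e=\int_0^1|W_s|^{-2}ds$. So, given all the $r_e$, the spins
form a Villain model, whose bonds have Fourier coefficients
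$e^{-r_e\ell^2/2}$. Let $F^r$ be its corner function, and $Q^r$ the energy
form for the resistances $r_e$. Then $F$ is the average of $F^r$.

Positivity of the Fourier coefficients shows that inserting a bond
multiplies the partition function by at least $I_0(K_e)$. Hence
\[
\big\langle e^{K_e[1-\cos(\theta_u-\theta_v)]}\big\rangle
\le e^{K_e}/I_0(K_e)\le CT^{-1/2}.
\]
Set $\eta=T^{0.45}$. Outside an event of probability
$CT^{-1/2}e^{-c\eta^2/T}$, the ends of the bridge are within
$\eta\sqrt{K_e}$ of each other, and the bridge stays within
$\eta\sqrt{K_e}$ of its chord. Then $K_er_e=1+O(\eta)$. For $n\le N$ the
number of bonds is bounded by a power of $1/T$. So with probability at least
$1-T^2$ this estimate holds for all bonds, and $Q^r=Q_n[1+O(\eta)]$. Call
such $r$ good.

The function $F^r(\nu)$ is a Gaussian sum over integer currents with sources
$\nu$, divided by the sum without sources. Each current is the real
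minimiser plus an orthogonal circulation. By Poisson summation, a Gaussian
sum over a shifted lattice is largest at zero shift. Thus
$F^r\le e^{-Q^r/2}$, and $F_n(\nu)\le e^{-cS_n|\nu|^2}+T^2$.

The sum $\sum_\nu F_n(\nu)$ is the joint density of the corner angles at
zero, relative to the uniform law. It is at most $C/T$, because one angle is
uniform and the density of any spin given all others is at most
$CT^{-1/2}$. Combining the two bounds,
\[
y_n^2\le\sum_{\nu\ne0}e^{-cS_n|\nu|^2}+CT\qquad(n\le N).
\]
Here $c$ does not depend on $L$, so we can fix $L$ such that $y_N\le1/4$. We
also get $y_n^2\le C|\ln T|^2$ for $M\le n\le N$.

For good $r$ and $n\le N$ there is also a two-sided estimate. Let $\omega_l$
be the supremum of $|\ln F^r+Q^r/2|$ over all $\nu$ and all cells of level
$l$. When three cells, or three bonds, are glued into a cell of level $l$,
their total energy is $Q^r(\nu)+\rho(\ell-\ell_*)^2$. Here $\ell$ is the
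loop current, $\ell_*$ depends on $\nu$, and $\rho\asymp S_l$. By Poisson
summation, uniformly in $\ell_*$,
\[
\sum_\ell e^{-\rho(\ell-\ell_*)^2/2}
=\sqrt{2\pi/\rho}\;\exp O(e^{-c/S_l}).
\]
The numerator and denominator of the recursion each contain three factors.
Hence $\omega_l\le6\omega_{l-1}+Ce^{-c/S_l}$, with $\omega_{-1}=0$. Since
$S_{n-l}\le(2/3)^lS_n$ and $S_n\le2L$,
\[
\omega_n\le C\sum_{l\ge0}6^l\exp[-c(3/2)^l/S_n]\le Ce^{-c/S_n}.
\]

At level $N$ this gives $x_i\ge c$ for each $i$. At level $M$ it gives
$\omega_M=O(T^2)$, and (\ref{Q}) then shows that, uniformly in $\nu$,
\[
F_M(\nu)=e^{-S_M|\nu|^2/6}+O\big((4/5)^M+\eta\big).
\]
The main term is symmetric under permutations. Also
$(4/5)^M=T^{\vartheta-o(1)}$ and $\vartheta<0.45$. By (\ref{three}),
\begin{equation}
\Delta_N\le(C|\ln T|^2)^{N-M}\Delta_M\le T^{\vartheta-o(1)}.\label{DN}
\end{equation}

\emph{The disordered regime.} For $n\ge N$, (\ref{three}) and $X\le y$ give
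$y'\le2y^2$. Hence $2y_{N+l}\le2^{-2^l}$, while $x_i^{(N+l)}\ge c^{2^l}$. In
particular
\begin{equation}
\xi_i\asymp2^N\asymp T^{-\ln2/\ln(5/3)}.\label{xirot}
\end{equation}
Put $w=y^2/X$. As long as $w>1$ we have $y'\le2y^3$. This is compatible with
$y_{N+l}\ge c^{2^l}$ only for a bounded number of steps, during which
$w\le1/X\le C$. Once $w\le1$, we have $w'\le y^2(1+w)^2\le4y^2\le1$. It
follows that $\sum_{n\ge N}w_n\le C$. Now (\ref{three}) gives
\[
(y/X)'\le(1+w)\,y/X,\qquad(\Delta/X)'\le(2+3w)\,\Delta/X .
\]
The first inequality implies $y\le CX$, and so $X'\le CX^2$. The second
implies $\Delta_n/X_n\le C2^{n-N}\Delta_N$.

Given $0<\zeta<\vartheta$, choose $n$ with $2^{n-N}\asymp T^{-\zeta}$. By
(\ref{DN}), for small $T$ every $x_i^{(n)}$ is at least $X_n/2$. Iterating
$x_i'\ge x_i^2$ and $X'\le CX^2$ from this level, we obtain
\[
-\ln(CX_n)\le2^nm_i\le-\ln(X_n/2).
\]
Thus $|m_i-m_j|\le C2^{-n}$. Together with (\ref{xirot}), this proves
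(\ref{main4}).

\section{Discussion}

At any fixed temperature, (\ref{main1}) and (\ref{main2}) show that unequal
ferromagnetic couplings give unequal correlation lengths. The ratio of the
corresponding corner correlations then diverges under decimation. The
restoration at fixed temperature reported in \cite{brody} therefore does not
occur. As argued in \cite{yajima}, isotropy emerges only as $T\to0$.

In that limit a form of the universality conjectured in \cite{brody} does
hold. The threshold, the exponents of the residual anisotropy and the
constants in (\ref{size}) are the same for every $q>0$. Incomplete
restoration is thus not peculiar to the Ising model, and occurs even for
independent percolation.

The two flows also explain why resistor networks and rotators behave
differently, which answers the question left in \cite{yajima}. Near
isotropy, they lose a fixed fraction of their anisotropy at each step, so
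any fixed anisotropy is removed if the ordered regime lasts long enough. In
the discrete models the ordered flow (\ref{inv}) is, to leading order, a
common translation of $v_1,v_2,v_3$. Their differences survive until order
is lost, and isotropy results only if those differences were small
initially.

We have not determined the amplitudes in (\ref{main1}) and (\ref{main2}).
For the rotator we have proved an upper bound only. The resistor network
suggests that the exponent $\vartheta$ is optimal, and a matching lower
bound remains open.

\end{document}
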